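\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\qedd}{\hfill$\square$\medskip}
\newcommand{\stmt}[2]{\medskip\noindent\textbf{#1.} \textit{#2}\medskip}
\newcommand{\pf}{\noindent\textit{Proof.} }
\begin{document}

\title{Steering and stabilizing point vortices: global control with a single
wall actuator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One fixed wall actuator, driven by one scalar input, is shown to control any
number of point vortices. In any smooth bounded planar domain, an explicit
blowing and suction profile on an arbitrarily short arc steers vortices of
arbitrary nonzero circulations exactly between any two configurations. This
can be done in any prescribed time or, if the time is free, with arbitrarily
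small amplitude. For a general profile the same holds outside an invariant set
of measure zero. In a circular cylinder the same actuator also stabilizes every
rigidly rotating configuration.
\end{abstract}

\maketitle

\section{Introduction}

Point vortices confined by a wall are a standard reduced model of planar flows
\cite{Aref}, and they closely describe magnetized electron columns
\cite{Fine}. An experiment typically acts on them through a few actuators on
the wall, whereas the phase space of $N$ vortices has dimension $2N$.
P\'entek, Kadtke and Toroczkai \cite{PKT} addressed this mismatch with a
multi-step version of the Ott--Grebogi--Yorke method \cite{OGY} and a
determinant test for local controllability. Using three boundary fields, they
numerically stabilized two rotating states of three identical vortices in a
cylinder. They left open the targeting problem, that of bringing a distant
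state to the desired orbit.

Later work used a single input for special configurations, such as a vortex
pair \cite{VM} or equilibria near a wing \cite{NPS}; see Ref.~\cite{Protas}
for a review. For general $N$ in the plane, Dorsz and Glass \cite{DG} and
Mertz, Nersesyan and Rissel \cite{MNR} proved exact controllability by means
of a control vortex, that is, with two inputs acting inside the fluid. The
strongest result on wall control known to us is due to Ammari, Hmidi and Yang
\cite{AHY}. They force $N$ vortices along arbitrary collision-free paths from
an arbitrarily small boundary patch. Their control prescribes the velocity of
every vortex, and so involves at least $2N$ independent boundary profiles.
They also obtain stationary controls, whose profile is designed anew for each
pair of endpoints.

Here we prove that targeting needs only one profile, chosen once and for all.
It is independent of the number of vortices, their circulations, the endpoints
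and the time. One input is the minimum, since the free motion conserves energy.
In the cylinder the same input stabilizes all rotating states, for every $N$.

We first fix the model, which is the Neumann problem of Ref.~\cite{AHY}. Let
$\Omega\subset\mathbb R^2$ be a bounded domain with $C^\infty$ boundary,
possibly with holes. Vortices with circulations $\Gamma_k\ne0$ occupy distinct
points $x_k\in\Omega$. The configurations $\bx=(x_1,\dots,x_N)$ form a
connected open set $\cM\subset\mathbb R^{2N}$. Write the Dirichlet Green
function as $G(x,y)=-\frac1{2\pi}\ln|x-y|+\gamma(x,y)$, and put
$R(x)=\gamma(x,x)$. The Hamiltonian is
\begin{equation}
H(\bx)=\sum_{j<k}\Gamma_j\Gamma_kG(x_j,x_k)
+\frac12\sum_k\Gamma_k^2R(x_k)+Q(\bx). \label{ham}
\end{equation}
The term $Q$ accounts for the fixed circulations around the holes, and is absent
if there are no holes. It is a quadratic polynomial in the sums
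$\sum_k\Gamma_kw_l(x_k)$. Each $w_l$ is harmonic, smooth up to the wall and
constant on every boundary component.

The actuator sits on one boundary component $\Sigma$; the others are called
passive. A \emph{profile} is a smooth function $h\not\equiv0$ on
$\partial\Omega$ that has zero mean and vanishes off $\Sigma$. It generates
the flow $g=\nabla\phi$, where $\Delta\phi=0$ and the outward normal
derivative of $\phi$ is $h$. The injected fluid carries no vorticity. With
$\nabla^\perp=(\partial_2,-\partial_1)$ and a scalar input $u(t)$,
\begin{equation}
\dot x_k=\Gamma_k^{-1}\nabla^\perp_{x_k}H+u(t)\,g(x_k),
\qquad\text{or}\qquad \dot\bx=\bff(\bx)+u(t)\,\bg(\bx). \label{dyn}
\end{equation}
The fields $\bff=(f_1,\dots,f_N)$ and $\bg$ are real-analytic on $\cM$. All
trajectories are required to stay in $\cM$.

Let $s$ be arclength on $\Sigma$, oriented with the fluid on the left. For
any $\ell>0$ less than half the length of $\Sigma$, consider
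\begin{equation}
h(s)=s\,\exp\!\Big(-\frac1{\ell^2-s^2}\Big)\quad(|s|<\ell),
\qquad h=0\ \text{ elsewhere}. \label{prof}
\end{equation}
Our principal result, which follows from Theorems 1 and 2 below, is this.
\emph{With the profile (\ref{prof}), for every $N$, all nonzero circulations,
all $\bx,\by\in\cM$ and every $T>0$, some $u\in C_c^\infty(0,T)$ steers $\bx$
exactly to $\by$ in time $T$.}

\section{Formulation of a single-input control algorithm}

The algorithm alternates two operations. A strong pulse carries all vortices
along the streamlines of $g$ until one of them nearly touches the wall. The
input is then switched off. Driven by its image, that vortex races along the
wall while the others hardly move, and the next pulse can pick it up at any
inflow point. Strong pulses \cite{VM} and fast motion along a wall \cite{BDG}
are familiar. The use of a singular velocity to move one particle at a time
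appears in Refs.~\cite{DG,MNR}, where the control vortex supplies it. Here the
image supplies it, and we must schedule the visits to the wall.

We begin with the motion near the wall. Let $d=d(x)$ be the distance to
$\partial\Omega$. For small $d$, let $p$ be the nearest wall point, $n$ the
inner normal there, and $x^*=2p-x$. For $y\in\partial\Omega$ we have
\[
|y-x^*|^2-|y-x|^2=4d\,n\cdot(y-p)=O(d\,|y-p|^2),\qquad
|y-x|^2\ge\tfrac12|y-p|^2 .
\]
The maximum principle therefore gives, uniformly in $y\in\Omega$,
\begin{equation}
G(x,y)=\frac1{2\pi}\ln\frac{|y-x^*|}{|y-x|}+O(d). \label{green}
\end{equation}
The remainder is harmonic in $y$, so its gradient at $y=x$ is $O(1)$. Since
$\gamma$ is symmetric,
\begin{equation}
R=\frac1{2\pi}\ln 2d+O(d),\qquad \nabla R=\frac{\nabla d}{2\pi d}+O(1).
\label{robin}
\end{equation}

\stmt{Lemma 1}{Consider initial configurations depending on $\epsilon\to0^+$.
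Suppose that the vortices $j\in J$ tend to distinct points $p_j\in\Sigma$, with
$d(x_j)=\epsilon(\delta_j+o(1))$ and $\delta_j>0$, and that the others tend to
distinct interior points. Put $v_j=\Gamma_j/(4\pi\delta_j)$. Fix a real $t$
such that the wall points $p_j+v_jt'$ stay distinct for $t'$ between $0$ and
$t$. Then for small $\epsilon$ the free motion exists up to time $\epsilon t$.
At that time vortex $j\in J$ lies within $o(1)$ of $p_j+v_jt$, with
$d(x_j)=\epsilon(\delta_j+o(1))$, and the others have moved by $o(1)$.}

\pf Consider the motion as long as the mutual distances, and the wall
distances of the vortices outside $J$, exceed a small fixed constant. The
vortices outside $J$ then have bounded velocities. For $j\in J$,
\[
\dot x_j=\tfrac12\Gamma_j\nabla^\perp R(x_j)+b_j,
\]
where $b_j$ is the value at $x_j$ of a field that is tangent to the wall and
bounded in $C^1$ near $x_j$. Thus $b_j\cdot\nabla d=O(d)$, and (\ref{robin})
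gives $dR(x_j)/dt=\nabla R\cdot b_j=O(1)$. Over a time $O(\epsilon)$, the
distance $d(x_j)$ therefore changes only by a factor $1+o(1)$. By
(\ref{robin}), the nearest wall point moves with velocity
$(v_j+o(1))/\epsilon$. These estimates keep the distances above the chosen
constant up to time $\epsilon t$, which proves the lemma. \qedd

We next describe the streamlines of $g$. No boundary component has a net flux,
so $\phi$ has a single-valued harmonic conjugate $\psi$. It satisfies
$g=\nabla^\perp\psi$ and $\partial_s\psi=h$ on $\Sigma$, and it is constant on
each passive component. Extend $\psi$ smoothly to the plane with compact
support, and let $\Phi_\sigma$ be the area-preserving flow of
$\nabla^\perp\psi$. It acts on configurations vortex by vortex.

Call $x\in\Omega$ \emph{outgoing} if $\Phi_\sigma(x)$ first meets the wall at a
finite \emph{exit time} $\sigma=\tau(x)>0$, at a point where $h>0$. Call it
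\emph{incoming}, with \emph{entry time} $\tau'(x)$, if the same holds for the
reversed flow and a point where $h<0$. Both properties are open. The times are
smooth, with $g\cdot\nabla\tau=-1$ and $g\cdot\nabla\tau'=1$. A \emph{chord} is
a streamline in $\Omega$ from a wall point with $h<0$ to one with $h>0$.

\stmt{Lemma 2}{(a) Almost every point of $\Omega$ is both outgoing and
incoming. (b) There is a chart $(\xi,\zeta)$, with $g=\partial_\xi$, that
contains a smooth family of chords $a(\zeta)<\xi<b(\zeta)$ with $a'<0<b'$. In
particular, every number in some open interval $I$ with $\inf I>0$ is the
transit time of a chord.}

\pf (a) Let $Z$ be the set of points whose forward streamline stays in
$\Omega$. The set $\Phi_1Z\subset Z$ has the same area as $Z$, so
$\int_Z(\phi\circ\Phi_1-\phi)=0$. The integrand is positive except at the
isolated zeros of $g$, so $Z$ is null. Points that first meet the wall where
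$h=0$ are critical values of the map $(p,\sigma)\mapsto\Phi_{-\sigma}(p)$ on
$\partial\Omega\times\mathbb R$, whose Jacobian is $\pm h(p)$. They form a null
set by Sard's theorem. The reversed flow is treated in the same way.

(b) By Hopf's lemma, the outward derivative of $\psi$ is positive wherever
$\psi$ attains its maximum. This cannot happen on a passive component, where
$\psi$ is constant and $\oint\partial_n\psi=\pm\oint\partial_s\phi=0$. Let
$L\subset\Sigma$ be a connected component of the set of maximum points. It is a
point or a closed arc, and along it $g$ is nonzero and tangent to the wall.

Around $L$ take flow-box coordinates with $g=\partial_\xi$ and
$\zeta=\max_{\overline\Omega}\psi-\psi$. Locally $\Omega=\{\zeta>\mu(\xi)\}$,
where $\mu\ge0$ is smooth and vanishes on $L$. Since $L$ is a component, $\mu$
takes positive values arbitrarily close to $L$ on both sides. Choose a small
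regular value $\zeta>0$ of $\mu$. The component of $\{\mu<\zeta\}$ containing
$L$ is then an interval $(a,b)$ inside the chart, with $\mu'(a)<0<\mu'(b)$.
The implicit function theorem gives the family of chords. Their transit time
$b-a$ has positive derivative. \qedd

We can now define the two operations. Write $\bx\rightsquigarrow\by$ if, for
every $\epsilon>0$, some piecewise constant control of duration less than
$\epsilon$ steers $\bx$ to within $\epsilon$ of $\by$. This relation is closed
in $\by$. It is transitive, by continuous dependence on initial data.

\emph{Push.} We have $\bx\rightsquigarrow\Phi_\sigma(\bx)$ as long as no vortex
meets the wall on the way. Indeed, apply $u=\sigma/\epsilon$ for a time
$\epsilon$ and let $\epsilon\to0$.

\emph{Transfer.} Suppose that vortex $k$ is outgoing, with exit time $\tau$ and
exit point $p$, and that no other vortex meets the wall for
$0\le\sigma\le\tau$. Let $q\in\Sigma$ satisfy $h(q)<0$. Then, for all small
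$\eta>0$,
\begin{equation}
\bx\rightsquigarrow\by,\qquad y_k=\Phi_\eta(q),\qquad
y_j=\Phi_{\tau+\eta}(x_j)\quad(j\ne k). \label{transfer}
\end{equation}
To see this, push by $\tau-\epsilon$, which leaves vortex $k$ at a distance
$\epsilon(h(p)+o(1))$ from the wall. Since $\Sigma$ is a closed curve, Lemma 1
shows that free motion for a time $O(\epsilon)$ brings it within $o(1)$ of $q$,
whatever the sign of $\Gamma_k$. Now push by $\eta$ and let $\epsilon\to0$.

\stmt{Lemma 3}{Suppose that the vortices $k\in K$ of $\bx$ are outgoing with
distinct exit times, and that the forward streamlines of the others never meet
the wall. Let $y_k$, $k\in K$, be incoming points with distinct entry times.
For $j\notin K$ put $y_j=\Phi_S(x_j)$. Then $\bx\rightsquigarrow\by$ for all
$S\ge S_0$, where $S_0$ depends only on $I$ and on an upper bound for these
exit and entry times.}

\pf Every sufficiently large number is a sum of two or more elements of $I$.
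For large $S$ and each $k\in K$ we can therefore choose
\[
\tau(x_k)=\sigma_{k,0}<\sigma_{k,1}<\dots<\sigma_{k,n_k}=S-\tau'(y_k),
\qquad \sigma_{k,i+1}-\sigma_{k,i}\in I .
\]
The first and last terms of these sequences are all distinct when $S$ is large.
The intermediate terms range over an open set, so we can make all the
$\sigma_{k,i}$ distinct. Now push through a total parameter $S$. At
$\sigma_{k,i}$ with $i<n_k$, transfer vortex $k$ to the start of a chord with
transit time $\sigma_{k,i+1}-\sigma_{k,i}$. At $\sigma_{k,n_k}$, transfer it to
the entry point of $y_k$. Only one vortex is at the wall at a time, and pushes
cause no collisions because $\Phi_\sigma$ is injective. The final configuration
is $\by$. \qedd

Call a configuration \emph{regular} if all its vortices are outgoing with
distinct exit times. Regular configurations are dense by Lemma 2(a), and so are
the targets allowed in Lemma 3 when $K=\{1,\dots,N\}$. Hence
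\begin{equation}
\bx\ \text{regular}\quad\Longrightarrow\quad
\bx\rightsquigarrow\by\ \text{ for all }\by\in\cM. \label{approx}
\end{equation}

To make the steering exact we need a nonlinear analog of the determinant test
of Ref.~\cite{PKT}. Following Ref.~\cite{SJ}, let $D(\bx)$ be the span at
$\bx$ of $\bg$ and of all iterated Lie brackets of $\bff$ and $\bg$ of length
at least two. Define the closed set
\begin{equation}
E=\{\bx\in\cM:\ \dim D(\bx)<2N\}.
\end{equation}

\stmt{Lemma 4}{The set $E$ has measure zero. It is invariant under the flow of
$\bg$, and no trajectory of (\ref{dyn}) with bounded measurable $u$ enters or
leaves it. In particular, $\bx\in E$ and $\bx\rightsquigarrow\by$ imply
$\by\in E$.}

\pf The invariance is the standard argument for analytic systems \cite{SJ}. Let
$Y$ be a constant linear combination of $\bff$ and $\bg$. Let $X$ be $\bff$,
$\bg$ or one of their brackets. The pull-back
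$X^t(\bx)=[de^{tY}(\bx)]^{-1}X(e^{tY}\bx)$ is analytic in $t$, and its
derivatives of positive order at $t=0$ lie in $D(\bx)$. Thus
\begin{equation}
X^t(\bx)-X(\bx)\in D(\bx) \label{pull}
\end{equation}
along the whole orbit. It follows that $e^{tY}$ carries $D(\bx)$ onto
$D(e^{tY}\bx)$, so it preserves $E$ in both time directions. Since $E$ is
closed, approximation by step functions extends this to general $u$.

Fix $k$. In the chart of Lemma 2(b), place vortex $k$ on a chord at height
$\zeta$. Place the others at the same $\xi$ and at slightly greater, distinct
heights. For all configurations in a neighborhood $U_k$ of this one, vortex
$k$ is the first to meet the wall under both the forward and the reversed
flow. Apply (\ref{pull}) with $Y=\bg$ and $X=\bff$, noting that
$\Phi_\sigma$ is a translation in the chart. As vortex $k$ approaches the wall,
(\ref{robin}) shows that $f_k$ diverges and its direction becomes tangent to
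the wall. The other components of $\bff$ stay bounded. Normalizing and passing
to the limit, we find that $D(\bx)$ contains
\[
b'\,\partial_{\xi_k}+\partial_{\zeta_k}\qquad\text{and}\qquad
a'\,\partial_{\xi_k}+\partial_{\zeta_k},
\]
from the forward and the reversed flow respectively. They are independent, so
on $U_k$ the space $D$ contains every displacement of vortex $k$ alone.

Let $r=\max\dim D$. Choose fields $X_1,\dots,X_r$, among those that define $D$,
which are independent at some point $\bx_0$. For a constant displacement $e$
of vortex $k$, the analytic multivector $X_1\wedge\dots\wedge X_r\wedge e$
vanishes on $U_k$, and hence on $\cM$. So $e\in D(\bx_0)$. This holds for every
$k$, which gives $r=2N$. Thus $E$ lies in the zero set of the nontrivial
analytic function $\det(X_1,\dots,X_{2N})$. \qedd

\stmt{Theorem 1}{Let $h$ be any profile, and let $\bx,\by\in\cM\setminus E$.
(i) For every $T>0$, some $u\in C_c^\infty(0,T)$ steers $\bx$ to $\by$ in time
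$T$. (ii) For every $\delta>0$, some piecewise constant control with
$|u|\le\delta$ steers $\bx$ to $\by$ in a finite time.}

\pf We use Krener's theorem \cite{Krener}. It states that if a family of smooth
vector fields on an $m$-dimensional manifold generates a Lie algebra of rank
$m$ at $P$, then some composition $e^{t_mX_m}\cdots e^{t_1X_1}P$ of their flows
is a local diffeomorphism in $(t_1,\dots,t_m)$ at arbitrarily small positive
times.

Apply it on $\mathbb R\times\cM$ to $\partial_t+\bff$ and
$\partial_t+\bff+\delta\bg$, whose Lie algebra has rank $2N+1$ off $E$. We
obtain an open interval $\Theta$ of arbitrarily small positive times and an
open set $U$ arbitrarily close to $\bx$. Each point of $U$ is reached from
$\bx$ at each time in $\Theta$. The control takes the values $0$ and $\delta$,
and its switching times depend smoothly on the point. By time reversal, $\by$
is reached in the same way from an open set $U'$. Both $U$ and $U'$ are
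disjoint from $E$.

(i) The set $U$ contains a regular configuration, from which $U'$ can be
entered in an arbitrarily short time by (\ref{approx}). So any two points
outside $E$, equal or not, are joined exactly in an arbitrarily short positive
time. Now take $\Theta\subset(0,T/2)$ and $\bx'\in U$. Join $\bx'$ to $\by$ in
a time $t_1<T/2$, and join $\by$ to itself in a time $t_2$ less than the length
of $\Theta$. For some integer $m\ge0$, the time $t_0=T-t_1-mt_2$ lies in
$\Theta$. Go to $\bx'$ in time $t_0$, then to $\by$, and run the loop $m$
times. The total time is $T$.

To obtain a smooth control, let $\bx'$ vary over a small closed ball in $U$,
keeping $t_0$ and the later part of the control fixed. This gives a uniformly
bounded family of controls, continuous in $L^1(0,T)$. Its endpoint map is a
homeomorphism of the ball onto a neighborhood of $\by$. Cutting off and
mollifying the controls changes this map by a uniformly small amount. By the
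Brouwer degree, $\by$ remains in its image.

(ii) We follow the recurrence method of Lobry and Bonnard \cite{LB}. Donati
\cite{Donati} proved that in a bounded $C^{2,\alpha}$ domain, with or without
holes, the free motion is global for almost every initial configuration. It
preserves the finite volume of $\cM$, so almost every configuration is
recurrent. Write $\bx\to\by$ if $\by$ lies in the closure of the set reachable
from $\bx$ by step controls with $|u|\le\delta$. This relation too is
transitive and closed in $\by$.

Let $\bx\notin E$, and let $t>0$ be such that $e^{-t\bff}\bx$ is defined. Take a
recurrent $\bx'\in U$, with $e^{t_m\bff}\bx'$ converging to $\bx'$ for some
times $t_m\to\infty$. Then $e^{(t_m-t)\bff}\bx'$ converges to
$e^{-t\bff}\bx'$. Letting $\bx'$ approach $\bx$, we get
$\bx\to e^{-t\bff}\bx$. Next apply the product formula for flows to
$-\bff$ and $\bff\pm\delta\bg$, which yields the flows of $\pm\bg$. A second
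application gives $\bx\to e^{t(\bff+u\bg)}\bx$ for every real $u$ and $t>0$ for
which this point is defined. By the step controls constructed in (i), we can
therefore enter $U'$ with $|u|\le\delta$. From there we reach $\by$. \qedd

By Lemma 4, the reachable set of any point outside $E$ is thus exactly
$\cM\setminus E$. Symmetry can make $E$ nonempty, as the examples of Sec.~III
show. The following condition on the actuator removes it altogether.

\stmt{Theorem 2}{Suppose that $h>0$ on an open arc $A\subset\Sigma$, that
$h<0$ on another open arc, and that $h=0$ elsewhere. Suppose also that $h$ is
a real-analytic function of $s$ on $A$. If $h|_A$ is not symmetric about the
midpoint of $A$, or if $\Gamma_j+\Gamma_k\ne0$ for all $j\ne k$, then $E$ is
empty.}

The profile (\ref{prof}) qualifies for all circulations. Indeed, on
$A=(0,\ell)$ it vanishes to first order at one end and to infinite order at
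the other. This yields the principal result.

\medskip
\pf \emph{Step 1: the streamlines.} Let $F=\phi+i\psi$, which is holomorphic in
$\Omega$ with $|F'|=|g|$. Let $\psi_-$ and $\psi_+$ be the minimum and maximum
of $\psi$ on $\Sigma$. They are attained precisely where $h=0$. The passive
components are mapped into horizontal segments. So, by the argument principle,
the number of preimages of $w\notin F(\partial\Omega)$ is the winding number of
$F(\Sigma)$ about $w$.

This number is zero if $\mathrm{Im}\,w\notin[\psi_-,\psi_+]$. If
$\psi_-<\mathrm{Im}\,w<\psi_+$, the curve $F(\Sigma)$ crosses the horizontal
line through $w$ exactly twice, in opposite directions, so the number is at
most one. The values of $w$ not covered by these two cases form a nowhere dense
set, and $F$ is an open map. Hence $F$ is injective, and
$\psi_-<\psi<\psi_+$ in $\Omega$.

Koebe's distortion theorem \cite{Pom} states that
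$|F'(z)|\ge|F'(0)|(1-|z|)/(1+|z|)^3$ for $F$ univalent in the unit disk. We
apply it to interior tangent disks of a fixed radius and obtain a constant
$c>0$ with
\begin{equation}
|g(x)|\ge c\,d(x)\qquad(x\in\Omega). \label{koebe}
\end{equation}

A streamline in $\Omega$ cannot reach a passive component, since that is an
invariant curve. Nor can it reach a point of $\Sigma$ where $h=0$, since
$\psi=\psi_\pm$ there. So every point is either outgoing or \emph{trapped},
meaning that its forward streamline stays in $\Omega$. Along a trapped
streamline $\int|g|^2d\sigma$ is finite because $\phi$ is bounded, and $|g|^2$
has a bounded derivative. Hence $g\to0$, and $d\to0$ by (\ref{koebe}). The
limit points must lie on passive components. Therefore $\psi$ takes only
finitely many values at trapped points.

Assume now that $E\ne\emptyset$. Let $\nu$ be the largest number of outgoing
vortices in a configuration of $E$, and let $E_\nu\subset E$ be the set where
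it is attained. Start a short free motion in $E_\nu$. It stays in $E$, and the
outgoing vortices remain outgoing. By maximality the trapped ones remain
trapped, so their values of $\psi$ cannot change. Thus
\begin{equation}
\nabla\psi(x_j)\cdot f_j(\bx)=0\qquad
\text{for $\bx\in E_\nu$ and every trapped vortex $j$}. \label{pin}
\end{equation}

\emph{Step 2: simultaneous exits can be separated.} Choose $\bx\in E_\nu$ with
the largest number of distinct exit times. We claim that no two of its exit
times coincide. Suppose that some do. If the earliest exit is made by a single
vortex, transfer it to a chord with transit time in $I$, chosen so that its new
exit time differs from all others. This preserves both maximal properties and
delays that vortex by at least $\inf I$. After finitely many transfers, the
earliest exit time $\tau$ is shared by a set $J$ of at least two vortices.
Their exit points $p_j\in A$ are distinct.

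Push by $\tau-\epsilon$ and follow the free motion for a time $\epsilon t$,
with $|t|$ small. The configuration is still in $E$. By Lemma 1 with
$\delta_j=h(p_j)$, vortex $j\in J$ is outgoing, with exit time
\[
\epsilon\Big(\frac{h(p_j)}{h(p_j+v_jt)}+o(1)\Big),\qquad
v_j=\frac{\Gamma_j}{4\pi h(p_j)} .
\]
The other outgoing vortices stay outgoing. Their exit times remain bounded away
from zero, and those that were distinct remain distinct. By maximality, the
exit times within $J$ must still coincide. Letting $\epsilon\to0$, we obtain,
for any two vortices $j\ne k$ in $J$,
\begin{equation}
\frac{h(p_j+v_jt)}{h(p_j)}=\frac{h(p_k+v_kt)}{h(p_k)}. \label{tie}
\end{equation}

By analyticity, (\ref{tie}) holds as long as both arguments lie in $A$. Since
$h$ is positive on $A$ and vanishes at its ends, the two arguments lie in $A$
during the same interval of $t$. Hence $|v_j|=|v_k|$. The case $v_j=v_k$ would
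give $p_j=p_k$, so $v_j=-v_k$, and the two arguments are mirror images about
the midpoint of $A$. Evaluating (\ref{tie}) at the midpoint gives
$h(p_j)=h(p_k)$. Thus $h|_A$ is symmetric and $\Gamma_j=-\Gamma_k$, contrary to
the hypothesis. This proves the claim.

\emph{Step 3: $\nu=0$.} If $\nu=N$, the configuration of Step 2 is regular.
Then (\ref{approx}) gives $E=\cM$, which contradicts Lemma 4.

Suppose that $0<\nu<N$, and let $K$ be the set of outgoing vortices in that
configuration. Let $(y_k)_{k\in K}$ range over a small open set in which the
$y_k$ lie on chords and have distinct entry times. For one fixed large $S$,
Lemma 3 shows that all the resulting configurations $\by$ belong to $E_\nu$.
Fix $j\notin K$ and $k\in K$, put $z=\Phi_S(x_j)$, and vary only $y_k$. By
(\ref{pin}), the function
\[
y_k\mapsto\nabla\psi(z)\cdot f_j(\by)
=-\Gamma_k\,g(z)\cdot\nabla_zG(z,y_k)
+(\text{a function of $y_k$ harmonic in }\Omega)
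\]
vanishes on an open set. It is harmonic, so it vanishes on all of
$\Omega\setminus\{z\}$. But it is singular at $z$, because $g(z)\ne0$ by
(\ref{koebe}). This contradiction leaves only $\nu=0$.

\emph{Step 4: not all vortices can be trapped.} Now (\ref{pin}) holds for every
vortex at every point of $E$. For $\bx\in E$ and $\sigma\ge0$ it gives
\begin{equation}
\frac{d}{d\sigma}H(\Phi_\sigma\bx)
=-\sum_j\Gamma_j\,\nabla\psi(\Phi_\sigma x_j)\cdot f_j(\Phi_\sigma\bx)=0.
\label{const}
\end{equation}
On the other hand, all distances $d_j=d(\Phi_\sigma x_j)$ tend to zero. We claim
that $|\Phi_\sigma x_j-\Phi_\sigma x_k|/d_j$ is bounded below for $j\ne k$.

Otherwise this ratio tends to zero along a sequence $\sigma_m\to\infty$. Since
$\psi$ is conserved and uniformly continuous, $\psi(x_j)=\psi(x_k)$. By Koebe's
distortion theorem, $F'$ is constant up to a factor $1+o(1)$ on disks of radius
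$o(d_j)$ about $\Phi_{\sigma_m}x_j$. The two vortices are therefore joined by a
streamline arc of length $o(d_j)$. By (\ref{koebe}), this arc is traversed in a
time $|\eta_m|=o(1)$. Hence $x_k=\Phi_{\eta_m}(x_j)$ with $\eta_m\to0$, so
$x_k=x_j$, which is impossible.

The claim and (\ref{green}) show that all the interaction terms in (\ref{ham})
stay bounded, and so does $Q$. By (\ref{robin}),
\[
H(\Phi_\sigma\bx)=\frac1{4\pi}\sum_j\Gamma_j^2\ln d_j+O(1)\to-\infty .
\]
This contradicts (\ref{const}), so $E$ is empty. \qedd

\section{Application to the circular cylinder}

In the unit disk, with complex positions $z_k$, Eq.~(\ref{dyn}) becomes
\begin{equation}
\dot{\bar z}_k=\frac1{2\pi i}\Big[\sum_{j\ne k}\frac{\Gamma_j}{z_k-z_j}
+\sum_j\frac{\Gamma_j\bar z_j}{1-\bar z_jz_k}\Big]+u(t)F'(z_k), \label{disk}
\end{equation}
where $\mathrm{Re}[zF'(z)]=h$ on the circle. The actuator is fixed in the
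laboratory frame, whereas the fields of Ref.~\cite{PKT} are written in the
co-rotating frame.

The profile $h=\cos s$ produces a uniform flow, and Theorem 2 applies to it
whenever no two circulations are opposite. Thus a uniform field alone steers
any number of identical vortices between any two configurations. The
restriction on the circulations cannot be omitted for this profile: if $N=2$
and $\Gamma_2=-\Gamma_1$, the relation $z_2=\bar z_1$ is preserved by every
control. Nor can we omit the restriction to two arcs. For $h=\cos ms$ with
$m\ge2$, a centered regular polygon of $m$ identical vortices remains such a
polygon under every control.

Once an unstable orbit has been reached, it must be maintained by feedback.
The profile (\ref{prof}) does this as well.

\stmt{Theorem 3}{In the unit disk, take the profile (\ref{prof}) with
$\ell/\pi$ irrational. Let $z_k(t)=c_ke^{i\omega t}$ be any nonconstant free
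solution, for any $N$ and any nonzero circulations. There are times
$0=t_0<t_1<\dots<t_{2N}\le2\pi/|\omega|$ and analytic functions
$\lambda_1,\dots,\lambda_{2N}$, defined near $\mathbf c=(c_1,\dots,c_N)$ and
vanishing at $\mathbf c$, with the following property. For $\bx(0)$ near
$\mathbf c$, the control equal to $\lambda_i(\bx(0))$ on $(t_{i-1},t_i)$, and
to zero afterwards, gives $x_k(t)=c_ke^{i\omega t}$ for all $k$ and all
$t\ge t_{2N}$.}

Applied at the start of each period, this rule is a sampled feedback that
removes any sufficiently small error within that period. Both the input and
the transient deviation are $O(|\bx(0)-\mathbf c|)$. The theorem covers the
collinear and triangular states of Ref.~\cite{PKT} and Havelock's polygons
\cite{Hav}, at every radius.

\medskip
\pf Let $\mathbf J(t)$ be the Jacobian of $\bff$ along the orbit
$\mathbf z(t)$. We first show that a solution of
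$\dot{\mathbf p}=-\mathbf J^T\mathbf p$ must be zero if
$\mathbf p(t)\cdot\bg(\mathbf z(t))=0$ throughout a period.

Put $\theta=\omega t$, and write the $k$-th component of $\mathbf p$ as a
complex number $P_k(\theta)$. The equation for $\mathbf p$ has constant
coefficients in the co-rotating frame, so each $P_k$ extends to an entire
function. Our assumption says that
\begin{equation}
W(\theta)=\sum_kP_k(\theta)\,F'(c_ke^{i\theta})
\end{equation}
is purely imaginary on a real interval, and hence on the whole real axis.

Suppose that $P_k\not\equiv0$ for some $k$ with $c_k\ne0$. Let $\rho<1$ be the
largest $|c_k|$ among such $k$. Then $W$ is holomorphic for
$\mathrm{Im}\,\theta>\ln\rho$, and Schwarz reflection extends it to an entire
function. The function $F'$ is bounded in the disk, and it continues across the
circle exactly where $h$ is analytic. Its singular points are therefore
$e^{i\ell}$ and $e^{-i\ell}$.

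Consider the finite set of $c_k$ with $|c_k|=\rho$ and $P_k\not\equiv0$.
Rotation by $2\ell$ has no finite orbit, so this set contains some $c_k$ for
which $c_ke^{-2i\ell}$ is not in the set. Choose $\theta_*$ with
$c_ke^{i\theta_*}=e^{i\ell}$. For every other $j$ with $P_j\not\equiv0$, the
point $c_je^{i\theta_*}$ lies in the closed disk and differs from
$e^{\pm i\ell}$. So all other terms of $W$ continue holomorphically to
$\theta_*$, and therefore the $k$-th term does too. Dividing by $P_k$, we see
that $F'$ is meromorphic near $e^{i\ell}$. It is bounded from inside the disk,
so it is holomorphic there, a contradiction.

Thus $P_k\equiv0$ whenever $c_k\ne0$. If a vortex $j$ sits at the center, pick
any $k\ne j$. The $k$-th adjoint equation reduces to
$(\partial f_j/\partial x_k)^Tp_j=0$. By (\ref{disk}), vortex $k$ contributes
$\Gamma_k(\bar z_k-1/z_k)/2\pi i$ to $\bar f_j$. The differential of this
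expression is proportional to $d\bar z_k+z_k^{-2}dz_k$, which is invertible
because $|z_k|<1$. Hence $p_j=0$, and $\mathbf p\equiv0$.

Let $\mathbf U(t)$ be the fundamental matrix of $\mathbf J$, with
$\mathbf U(0)=\mathbf 1$, and set
\[
\mathbf Y(t)=\int_0^t\mathbf U(t')^{-1}\bg(\mathbf z(t'))\,dt' .
\]
We have just shown that no nonzero vector is orthogonal to $\mathbf Y(t)$
throughout a period. So we can choose $0<t_1<\dots<t_{2N}\le2\pi/|\omega|$ such
that the vectors $\mathbf Y(t_i)$ form a basis. The derivative of
$\bx(t_{2N})$ with respect to the $2N$ step amplitudes is then the invertible
matrix
\begin{equation}
\mathbf C=\mathbf U(t_{2N})\,
\big\{\mathbf Y(t_1)-\mathbf Y(t_0);\ \dots;\
\mathbf Y(t_{2N})-\mathbf Y(t_{2N-1})\big\}.
\end{equation}
This is the test $\det\mathbf C\ne0$ of Ref.~\cite{PKT}, here for one input and
$2N$ steps of unequal length. The analytic implicit function theorem supplies
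the functions $\lambda_i$. \qedd

These results concern the ideal point vortex model. Fast steering uses large
pulses and close approaches to the wall, where finite cores and boundary layers
would matter. Weak steering relies on recurrence and comes with no bound on the
time. The feedback assumes that the vortex positions are known. In contrast to
Ref.~\cite{AHY}, we require a smooth wall and prescribe only the endpoints,
since a single input cannot impose arbitrary paths.

In conclusion, the number of wall actuators needed to steer point vortices in a
smooth bounded domain is one, whatever the number of vortices. The actuator
(\ref{prof}) achieves this from an arbitrarily short arc, either in an
arbitrarily short time or with an arbitrarily small amplitude. In the cylinder
it solves the targeting problem left open in Ref.~\cite{PKT}, and it stabilizes
every rigidly rotating state.

\begin{thebibliography}{99}

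\bibitem{Aref} H. Aref, Ann. Rev. Fluid Mech. \textbf{15}, 345 (1983).

\bibitem{Fine} K. S. Fine, A. C. Cass, W. G. Flynn, and C. F. Driscoll, Phys.
Rev. Lett. \textbf{75}, 3277 (1995).

\bibitem{PKT} \'A. P\'entek, J. B. Kadtke, and Z. Toroczkai, \emph{Stabilizing
chaotic vortex trajectories: an example of high-dimensional control},
arXiv:chao-dyn/9701002.

\bibitem{OGY} E. Ott, C. Grebogi, and J. A. Yorke, Phys. Rev. Lett.
\textbf{64}, 1196 (1990).

\bibitem{VM} D. Vainchtein and I. Mezi\'c, J. Turbulence \textbf{3}, N51
(2002); Physica D \textbf{192}, 63 (2004).

\bibitem{NPS} R. Nelson, B. Protas, and T. Sakajo, \emph{Linear feedback
stabilization of point vortex equilibria near a Kasper Wing},
arXiv:1703.07720.

\bibitem{Protas} B. Protas, Nonlinearity \textbf{21}, R203 (2008).

\bibitem{DG} J. Dorsz and O. Glass, \emph{Exact controllability of the vortex
system by means of a single vortex}, arXiv:2209.06483.

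\bibitem{MNR} L. Mertz, V. Nersesyan, and M. Rissel, \emph{Controllability and
exponential mixing in singular interacting particle systems},
arXiv:2607.08435.

\bibitem{AHY} K. Ammari, T. Hmidi, and H. Yang, \emph{Boundary control of
two-dimensional point-vortex systems}, arXiv:2610.11564.

\bibitem{BDG} T. Bartsch, Q. Dai, and B. Gebhard, \emph{Periodic solutions of
$N$-vortex type Hamiltonian systems near the domain boundary},
arXiv:1610.04182.

\bibitem{SJ} H. J. Sussmann and V. Jurdjevic, J. Differential Equations
\textbf{12}, 95 (1972).

\bibitem{Krener} A. J. Krener, SIAM J. Control \textbf{12}, 43 (1974); see also
A. A. Agrachev and Yu. L. Sachkov, \emph{Control Theory from the Geometric
Viewpoint} (Springer, 2004), Chap.~8.

\bibitem{LB} C. Lobry, SIAM J. Control \textbf{12}, 1 (1974); B. Bonnard, C. R.
Acad. Sci. Paris S\'er. I \textbf{292}, 535 (1981).

\bibitem{Donati} M. Donati, SIAM J. Math. Anal. \textbf{54}, 79 (2022).

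\bibitem{Pom} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}
(Springer, 1992), Chap.~1.

\bibitem{Hav} T. H. Havelock, Phil. Mag. S. 7 \textbf{11}, 617 (1931).

\end{thebibliography}
\end{document}
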